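\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\title[Block-multilinear degree and approximate degree]
{Block-multilinear degree, approximate degree, and signed mixtures of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\cube{\{\pm1\}^n}
\newcommand\adeg{\widetilde{\deg}}
\newcommand\bdeg{\widetilde{\operatorname{bmdeg}}}
\newcommand\cB{\mathcal B}
\newcommand\bS{\mathbf S}
\newcommand\bt{\mathbf t}
\newcommand\eps{\varepsilon}
\newcommand\ee{\mathrm e}
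\newcommand\dd{\,\mathrm d}
\newcommand\norm[1]{\|#1\|}
\newcommand\ind[1]{\mathbf 1\{#1\}}

\begin{document}

\begin{abstract}
We find the largest possible gap between the approximate degree of a partial
Boolean function and its block-multilinear approximate degree. The latter is
at most a constant times the square of the former, and this order is attained.
This answers a question of Aaronson, Ambainis, Iraids, Kokainis and Smotrovs.
In terms of polarization, order $d^2$ arguments are necessary and sufficient
to write every bounded polynomial of degree $d$ on a discrete cube as the
diagonal of a multilinear form of bounded norm.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $f$ be a partial Boolean function, i.e., a function from a subset of
$\cube$ to $\{0,1\}$. Its approximate degree $\adeg(f)$ is the least degree of
a polynomial that is close to $f$ where $f$ is defined and is bounded on the
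whole cube. A quantum algorithm for $f$ needs at least $\adeg(f)/2$ queries
\cite{BBCMW}.

Aaronson and Ambainis \cite{AA} noticed that the polynomials given by quantum
algorithms have a further property. They are of the form $F(x,\dots,x)$, where
$F$ is affine in each of its arguments, called blocks, and remains bounded
when the blocks are different points of the cube. The least number of blocks
needed to approximate $f$ in this way is the \emph{block-multilinear
approximate degree} $\bdeg(f)$; see Definition~\ref{Ddeg} for details. They
suggested that it might give stronger lower bounds than $\adeg(f)$. Aaronson,
Ambainis, Iraids, Kokainis and Smotrovs \cite[Section 5, Problem 4]{AAIKS}
then asked whether the two degrees are equivalent, or whether some function
separates them.

The following upper bounds are known. A polynomial of degree $d$ can be
polarized into a form with $d$ blocks, at the price of multiplying its norm by
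at most $(2\ee)^d$ (O'Donnell and Zhao \cite{OZ}), and in fact by
$O((3.5911\ldots)^d)$ \cite{AAIKS}. This bounds $\bdeg(f)$ by an exponential
function of $\adeg(f)$. For total functions, the bound on query complexity in
\cite{ABKRT} gives $\bdeg(f)=O(\adeg(f)^4)$. That route is closed for partial
functions, since Ambainis and Belovs \cite{AB} showed that their quantum query
complexity may be exponential in the degree. We are not aware of any earlier
asymptotic separation of the two degrees, or of a polynomial relation between
them for partial functions.

Our main result, Theorem~\ref{Tmain}, gives both. Every partial Boolean
function satisfies
\begin{equation}\label{i1}
\bdeg(f)\le C\,\adeg(f)^2,
\end{equation}
and there are partial Boolean functions $f_m$, $m\ge1$, with
\begin{equation}\label{i2}
\adeg(f_m)\le Cm,\qquad \bdeg(f_m)\ge cm^2 .
\end{equation}
Thus the block-multilinear method can be quadratically stronger than the
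polynomial method, but not more.

Our starting point is an idea of Janson \cite{Janson}. He compares
decompositions of a symmetric tensor into arbitrary products with
decompositions into signed mixtures of powers of positive elements. He finds
the cost of the latter by duality from Chebyshev extremal problems on an
interval, and he studies how it decreases when the tensor can be extended to a
higher order $N$. The two degrees above are dual to two tensor norms of these
kinds, see Remark~\ref{Rdual}. In Section~\ref{Supper} we bound the cost of
polarization when the order is raised from $d$ to $N$; this yields
\eqref{i1}.

The main work is the proof of \eqref{i2} in
Sections~\ref{Splant}--\ref{Slower}. We construct inputs that encode positive
and negative masses at hidden positions, and we use signed mixtures of powers
to show that masses of opposite signs cancel for every bounded polynomial of
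low degree. The boundedness of our polynomial comes from a union bound over
random constraints, a device that we take from \cite{AB}.

Section~\ref{Spoly} collects known facts. The results on approximate degrees
are deduced in Section~\ref{Sdeg}. We stress that the functions $f_m$ are
partial, which is the setting of \cite{AAIKS}. For total functions,
\eqref{i1} lowers the exponent from 4 to 2, but we prove no separation; see
Problem~\ref{Ptotal}.

\subsection{Some notation}
All scalars are real, and $[m]:=\{1,\dots,m\}$. The letters $C$ and $c$ in
estimates denote positive absolute constants, which may change between
occurrences. For a function $p$, $\norm p$ is the supremum of $|p|$ on its
domain. For a signed measure $\mu$, $\norm\mu$ is the total variation. All
measures that we construct have finite support.

A function on a product set has \emph{degree at most $N$} if it is a sum of
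functions that each depend on at most $N$ coordinates. On $\cube$ this is the
usual degree of the multilinear polynomial representing the function. Subsets
of a finite set $V$ are identified with points of $\{0,1\}^V$.

\section{Polynomials and block-multilinear forms}\label{Spoly}

\subsection{Forms and degrees}
An \emph{$N$-block form} on $\R^n$ is a function $F:(\R^n)^N\to\R$ that is
affine in each of its $N$ arguments. Its diagonal and its norm are
\begin{equation}\label{normF}
\hat F(x):=F(x,\dots,x),\qquad
\norm F:=\max_{x^1,\dots,x^N\in\cube}|F(x^1,\dots,x^N)|.
\end{equation}
By convexity, the maximum is the same over $[-1,1]^n$. Identifying $x$ with
$(1,x)$, we may regard $F$ as an $N$-linear form on $\ell_\infty^{n+1}$, with
the same norm. These are the block-multilinear polynomials of
\cite{AA,AAIKS}.

\begin{definition}[\cite{AAIKS}]\label{Ddeg}
Let $f:X\to\{0,1\}$ be non-constant, where $X\subseteq\cube$, and let
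$0<\eps<\frac12$.
\begin{enumerate}
\item[(i)] $\adeg_\eps(f)$ is the least degree of a function
$p:\cube\to[0,1]$ with $|p-f|\le\eps$ on $X$.
\item[(ii)] $\bdeg_\eps(f)$ is the least $N$ such that some $N$-block form $F$
has $\norm F\le1$ and $|\hat F-f|\le\eps$ on $X$.
\end{enumerate}
We omit $\eps$ when $\eps=\frac13$.
\end{definition}

A symmetric $k$-linear form $A$ on a normed space is determined by its
diagonal, and
\begin{equation}\label{pol}
|A(h_1,\dots,h_k)|\le\frac{k^k}{k!}\,
\sup_{\norm h\le1}|A(h,\dots,h)|\,\prod_{i=1}^k\norm{h_i};
\end{equation}
see e.g.\ \cite[Section 2]{Janson}. In particular, by homogeneity, a symmetric
$N$-block form is determined by its diagonal on $\R^n$. It is not determined
by its diagonal on $\cube$. This freedom is used in Section~\ref{Supper}, and
it is what makes lower bounds difficult.

\subsection{Signed mixtures of powers}
We use two classical extremal properties of the Chebyshev polynomials $T_D$,
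due to A.~Markov and V.~Markov, see \cite[Chapter 2]{Rivlin}. If $\gamma$ is a
polynomial of degree at most $D$ with $|\gamma|\le1$ on $[-1,1]$, then
\begin{align}
|\gamma'(t)|&\le D^2,\qquad t\in[-1,1],\label{markov1}\\
|\gamma^{(k)}(0)|&\le\max\bigl(|T_D^{(k)}(0)|,|T_{D-1}^{(k)}(0)|\bigr)
\le D^k,\qquad k\ge0.\label{markov2}
\end{align}
(The last inequality follows from $T_D^{(k+2)}(0)=(k^2-D^2)T_D^{(k)}(0)$.)

The next lemma is a standard symmetrization, cf.\ \cite{NS}.

\begin{lemma}\label{Lmix}
Let $\Gamma$ be a function of degree at most $N$ on the subsets of a finite
set $V$. Then
\begin{gather}
\Bigl|\sum_{v\in V}\bigl(\Gamma(\{v\})-\Gamma(\emptyset)\bigr)\Bigr|
\le2N^2\norm\Gamma,\label{mix1}\\
\Bigl|\sum_{\{v,w\}}\bigl(\Gamma(\{v,w\})-\Gamma(\{v\})-\Gamma(\{w\})
+\Gamma(\emptyset)\bigr)\Bigr|\le2N^4\norm\Gamma,\label{mix2}
\end{gather}
where the second sum is over the two-element subsets of $V$.
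\end{lemma}

\begin{proof}
Let $\gamma(t)$ be the integral of $\Gamma$ with respect to the power
$(1-t,t)^{\otimes V}$. This is a polynomial of degree at most $N$, bounded by
$\norm\Gamma$ on $[0,1]$. The two sums are $\gamma'(0)$ and $\gamma''(0)/2$.
On $[0,1]$, \eqref{markov1} reads $\norm{\gamma'}\le2N^2\norm\gamma$, and we
apply this once and twice, respectively.
\end{proof}

\begin{remark}\label{Rdual}
By the Hahn--Banach argument in \cite[Section 6]{Janson}, Lemma~\ref{Lmix}
says that the two sums are given by signed mixtures of the powers
$(1-t,t)^{\otimes V}$, with mixing measures whose norms do not depend on
$|V|$.

Similarly, let $\mu$ be a signed measure on $\cube$ and consider the tensor
$\int(1,x)^{\otimes N}\dd\mu(x)$. The supremum of $\int\hat F\dd\mu$ over
$N$-block forms of norm 1 is the projective norm of this tensor. The supremum
of $\int p\dd\mu$ over $p$ of degree at most $N$ and norm 1 is the least norm
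of a signed mixture of powers of vertices that represents it.
\end{remark}

\section{A polarization constant for the cube}\label{Supper}

\begin{definition}\label{Dbeta}
For $1\le d\le N$, let $\beta(d,N)$ be the smallest number with the following
property. For every $n$ and every $p:\cube\to\R$ of degree at most $d$, there
is an $N$-block form $F$ with $\hat F=p$ on $\cube$ and
$\norm F\le\beta(d,N)\norm p$.
\end{definition}

The results of \cite{OZ,AAIKS} quoted above are exponential upper bounds for
$\beta(d,d)$. With more blocks, the constant is much smaller.

\begin{theorem}\label{Tupper}
If $N\ge66d$, then
\begin{equation}\label{upper}
\beta(d,N)\le\exp\bigl(1100\,d^2/N\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $\norm p=1$, and regard $p$ as a multilinear polynomial, so that $|p|\le1$
on $[-1,1]^n$. The polynomial $\varphi(t):=(3t-t^3)/2=-T_3(t/2)$ fixes $\pm1$
and maps $[-2,2]$ into $[-1,1]$. Hence
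\begin{equation}
P(x):=p\bigl(\varphi(x_1),\dots,\varphi(x_n)\bigr)
\end{equation}
has degree at most $D:=3d$, equals $p$ on $\cube$, and satisfies $|P|\le1$ on
$[-2,2]^n$.

Let $\partial_h$ be the derivative in the direction $h$, and let
$(N)_k:=N(N-1)\dotsm(N-k+1)$. For a fixed $a\in\R^n$, define
\begin{equation}\label{blossom}
F(x^1,\dots,x^N):=\sum_{k=0}^D\frac1{(N)_k}
\sum_{J\subseteq[N],\,|J|=k}\Bigl(\prod_{j\in J}\partial_{x^j-a}\Bigr)P(a).
\end{equation}
This is a symmetric $N$-block form, and $\hat F=P$ on $\R^n$ by Taylor's
formula. By uniqueness, $F$ does not depend on $a$.

Now fix $x^1,\dots,x^N\in\cube$. We evaluate \eqref{blossom} with
$a:=N^{-1}\sum_jx^j$, and write $\partial_j:=\partial_{x^j-a}$. If
$\norm h_\infty\le1$, then $|P(a+th)|\le1$ for $|t|\le1$, and thus
$|\partial_h^kP(a)|\le D^k$ by \eqref{markov2}. Since
$\norm{x^j-a}_\infty\le2$ and $k^k/k!\le\ee^k$, \eqref{pol} yields, for any
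indices $j_1,\dots,j_k$,
\begin{equation}\label{mixed}
|\partial_{j_1}\dotsm\partial_{j_k}P(a)|\le(2\ee D)^k.
\end{equation}

The operators $\partial_j$ commute, and $\sum_j\partial_j=0$ by the choice of
$a$. Hence, as formal power series in $z$,
\begin{equation}
\sum_kz^k\sum_{|J|=k}\prod_{j\in J}\partial_j
=\prod_{j=1}^N(1+z\partial_j)
=\exp\Bigl(\sum_{i\ge2}\frac{(-1)^{i-1}z^i}{i}\sum_{j=1}^N\partial_j^i\Bigr).
\end{equation}
Expanding the exponential, we write the coefficient of $z^k$ as a linear
combination of products $\partial_{j_1}\dotsm\partial_{j_k}$. The absolute
values of the coefficients in this combination have sum at most $c_k$, where
$\sum_kc_kz^k:=\exp\bigl(N\sum_{i\ge2}z^i/i\bigr)$. Furthermore,
$(N)_k\ge(N/2)^k$ for $k\le D$. Let $\zeta:=4\ee D/N$, and note that
$\zeta\le\frac12$. Then \eqref{blossom} and \eqref{mixed} give
\begin{equation}
|F(x^1,\dots,x^N)|\le\sum_kc_k\zeta^k\le\exp(N\zeta^2)
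=\exp\bigl(144\ee^2d^2/N\bigr),
\end{equation}
and \eqref{upper} follows.
\end{proof}

\begin{remark}
The cancellation in elementary symmetric polynomials of centred variables has
been used for finite de Finetti approximations by Roos \cite{Roos} and by Han
and Niles-Weed \cite{HNW}.
\end{remark}

\section{Planted patterns}\label{Splant}

In this section we encode families of subsets of a finite set $V$ as words in
$\Sigma^V$, for a large alphabet $\Sigma$. No word will encode too much, and
an encoded set can be noticed only by reading at least two of its positions.

Fix finite sets $V$ and $\cB$, with $r:=|V|$, and an integer $L\ge2$. We call
the elements of $\cB$ \emph{labels}.

\begin{definition}
A \emph{pattern} is a family $\bS=(S_b)_{b\in\cB}$ of subsets of $V$. It is
\emph{admissible} if, after we discard at most one exceptional label, all sets
$S_b$ have size at most 2 and each $v\in V$ lies in $S_b$ for at most $L$
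labels $b$. For $T\subseteq V$, the pattern $\bS|T$ is obtained by replacing
$S_b$ by $S_b\cap T$ if $|S_b\cap T|\ge2$, and by $\emptyset$ otherwise.
\end{definition}

Note that an admissible pattern stays admissible if its sets are made smaller.

\begin{definition}
A \emph{code} consists of a finite alphabet $\Sigma$, disjoint finite sets
$U_b$, $b\in\cB$, with union $U$, and sets $A_{u,v}\subseteq\Sigma$ for
$u\in U$ and $v\in V$. For $x\in\Sigma^V$, let
\begin{equation}
R_u(x):=\{v\in V:x_v\in A_{u,v}\}.
\end{equation}
We say that $x$ \emph{displays} $\bS$ if the following holds for each
$b\in\cB$. If $|S_b|\le1$, then no $u\in U_b$ has $|R_u(x)|\ge2$. If
$|S_b|\ge2$, then exactly one $u\in U_b$ has $|R_u(x)|\ge2$, and $R_u(x)=S_b$
for this $u$.
\end{definition}

Define the cost of a set $S\subseteq V$ by
\begin{equation}\label{psi}
\psi(S):=
\begin{cases}
L(|S|-2)+1,&|S|\ge2,\\
0,&|S|\le1.
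\end{cases}
\end{equation}

\begin{theorem}\label{Tcode}
For every $\eta\in(0,1)$, there exist a code, with $|\Sigma|$ a power of\/
$2$, and probability measures $\lambda_\bS$ on $\Sigma^V$, one for each
admissible pattern $\bS$, such that the following hold.
\begin{enumerate}
\item[(i)] For every $x\in\Sigma^V$, $\sum_{u\in U}\psi(R_u(x))\le3rL$.
\item[(ii)] For every $T\subseteq V$, the marginals of $\lambda_\bS$ and
$\lambda_{\bS|T}$ on $\Sigma^T$ differ by at most $\eta$ in norm.
\item[(iii)] $\lambda_\bS\{x:x\text{ displays }\bS\}\ge1-\eta$.
\end{enumerate}
\end{theorem}

The proof of (i) is a weighted version of the union bound in
\cite[Section 3]{AB}. Part (ii) is a second moment count of extensions in a
random structure, in the spirit of \cite{Spencer}.

\begin{proof}
Let $q$ be a power of 2. We will let $q\to\infty$, with $V$, $\cB$ and $L$
fixed. Choose
\begin{equation}
|\Sigma|:=q^{3L},\qquad |U_b|=K:=q^{2L-1},\qquad \theta:=q^{-L},
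\end{equation}
and make the code random by letting the events $\{s\in A_{u,v}\}$ be
independent, each with probability $\theta$. For a pattern $\bS$, define
\begin{equation}\label{W}
W_\bS(x):=\prod_{b\in\cB}
\frac{|\{u\in U_b:S_b\subseteq R_u(x)\}|}{K\theta^{|S_b|}}.
\end{equation}
For fixed $x$, the factors in \eqref{W} are independent and have mean 1. We
will take $\lambda_\bS$ proportional to $W_\bS$. In Steps 2--4, $x$ is uniform
on $\Sigma^V$ and independent of the code, and $\E$ and $\norm{\cdot}_1$ refer
to both $x$ and the code. We write $\E_v$ for the average over $x_v$ only.

\smallskip\noindent\emph{Step 1: the cost.}
Fix $x$, and let $Z(x)$ be the sum in (i). The sets $R_u(x)$ are independent,
and
\begin{equation}
\E q^{\psi(R_u(x))}
\le1+\sum_{k=2}^r\binom rk\theta^kq^{L(k-2)+1}\le1+\frac{2^r}K.
\end{equation}
Thus $\E q^{Z(x)}\le\exp(2^r|\cB|)$. There are $q^{3rL}$ words $x$, and $Z(x)$
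is an integer. Hence (i) fails with probability at most
$q^{-1}\exp(2^r|\cB|)$, which tends to 0.

\smallskip\noindent\emph{Step 2: averaging over one position.}
Let $\bS$ be admissible, let $v\in V$, and let $\bS':=(S_b\setminus\{v\})_b$.
We claim that
\begin{equation}\label{step2}
\norm{\E_vW_\bS-W_{\bS'}}_1\to0.
\end{equation}
Let $I:=\{b:v\in S_b\}$, and for $b\in I$ let $a_b$ be the number of
$u\in U_b$ with $S_b\setminus\{v\}\subseteq R_u(x)$. Condition on all $x_w$
and $A_{u,w}$ with $w\ne v$; this determines $W_{\bS'}$ and all $a_b$. If
$W_{\bS'}=0$, then $\E_vW_\bS=0$. Otherwise,
\begin{equation}
\E_vW_\bS=W_{\bS'}\cdot\frac1{|\Sigma|}\sum_{s\in\Sigma}Y_s,
\qquad Y_s:=\prod_{b\in I}\frac{X_{b,s}}{a_b\theta},
\end{equation}
where the variables $X_{b,s}\sim\operatorname{Bin}(a_b,\theta)$ are
conditionally independent. Conditionally, the $Y_s$ are thus independent, with
mean 1 and second moment at most $\prod_{b\in I}(1+1/(a_b\theta))$. We apply
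the Cauchy--Schwarz inequality with the weight $W_{\bS'}$, which has mean 1,
and then use the independence of different labels. This gives
\begin{align}
\norm{\E_vW_\bS-W_{\bS'}}_1^2
&\le\frac1{|\Sigma|}\E\Bigl[W_{\bS'}
\prod_{b\in I}\Bigl(1+\frac1{a_b\theta}\Bigr);\,W_{\bS'}>0\Bigr]\notag\\
&=\frac1{|\Sigma|}\prod_{b\in I}
\Bigl(1+\frac{\PP(a_b>0)}{K\theta^{|S_b|}}\Bigr).\label{second}
\end{align}
If $|S_b|\le2$, the factor for $b$ in \eqref{second} is at most
$1+1/(K\theta^2)=1+q$. For the exceptional label, we use
$\PP(a_b>0)\le\E a_b=K\theta^{|S_b|-1}$, and the factor is at most $1+q^L$.
Hence \eqref{second} is at most $q^{-3L}(1+q)^L(1+q^L)$, and \eqref{step2}
follows.

\smallskip\noindent\emph{Step 3: removing singletons.}
If $|S_b|=1$, the factor for $b$ in \eqref{W} has variance at most
$1/(K\theta)=q^{1-L}$. By independence, replacing $S_b$ by $\emptyset$ changes
$W_\bS$ by at most $q^{(1-L)/2}$ in $\norm{\cdot}_1$. Each $\E_v$ is a
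contraction for this norm. Applying \eqref{step2} successively to all
$v\notin T$, and then removing the singletons, we obtain
\begin{equation}\label{step3}
\Bigl\|\Bigl(\prod_{v\notin T}\E_v\Bigr)W_\bS-W_{\bS|T}\Bigr\|_1\to0
\end{equation}
for every admissible $\bS$ and every $T\subseteq V$. Note that $W_{\bS|T}$
depends only on the coordinates in $T$, and that $W_{\bS|\emptyset}=1$.

\smallskip\noindent\emph{Step 4: the displayed pattern.}
Weight the joint distribution of $x$ and the code by $W_\bS$. By \eqref{W},
the resulting distribution can be generated as follows. Choose $x$ and
elements $u_b\in U_b$ uniformly and independently. Put $x_v$ into $A_{u_b,v}$
for all $b$ and $v\in S_b$, and decide all other memberships as before. The
probability that $R_{u_b}(x)\ne S_b$ for some $b$ is at most $|\cB|r\theta$.
The probability that some other $u$ has $|R_u(x)|\ge2$ is at most
$|\cB|Kr^2\theta^2=|\cB|r^2/q$. Consequently,
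\begin{equation}\label{step4}
\E\bigl[W_\bS(x);\,x\text{ does not display }\bS\bigr]\to0.
\end{equation}

\smallskip\noindent\emph{Step 5: fixing the code.}
The number of pairs $(\bS,T)$ does not depend on $q$. Hence, for large $q$,
there is a code that satisfies (i) and for which all the quantities in
\eqref{step3} and \eqref{step4}, now averaged over $x$ only, are at most
$\eta/3$. Fix such a code. By the case $T=\emptyset$, the measure with density
$W_\bS$ has total mass within $\eta/3$ of 1. Let $\lambda_\bS$ be its
normalization, which differs from it by at most $\eta/3$ in norm. Then (ii)
and (iii) follow by the triangle inequality.
\end{proof}

\section{The lower bound}\label{Slower}

\begin{theorem}\label{Tlower}
For every integer $m\ge1$, there exist an integer $n$, a function
$g:\cube\to[-1,1]$ of degree at most $5$, and probability measures $\mu^+$ and
$\mu^-$ on $\cube$, such that the following hold.
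\begin{enumerate}
\item[(i)] $g\ge1/(48m)$ on the support of $\mu^+$, and $g\le-1/(48m)$ on the
support of $\mu^-$.
\item[(ii)] For every $N\ge1$ and every $N$-block form $F$ on $\R^n$,
\begin{equation}\label{lower}
\Bigl|\int\hat F\dd\mu^+-\int\hat F\dd\mu^-\Bigr|
\le\frac{10\sqrt N}m\norm F.
\end{equation}
\end{enumerate}
\end{theorem}

We first describe the plan. The input has two parts, $x$ and $y$. The word $x$
places masses $\pm1$ at a few hidden labels $b$, and $g$ is the normalized sum
of the values $y_b$ against these masses. We show that equal amounts of
positive and negative mass can be moved together to any value in $[-1,1]$,
almost without effect on bounded polynomials of low degree. We spread such
neutral mass over a grid with $m$ steps from $-1$ to $1$. Moving every
positive mass one step then has the same net effect as moving a fraction $1/m$
of them the whole way. Finally, a form with much fewer than $m^2$ blocks
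hardly notices a single step.

\subsection{The polynomial}\label{SSg}
Let $r\equiv1\pmod4$ be a prime, to be chosen large, and let $V:=\mathbb F_r$.
Let $\chi$ be the quadratic character of $\mathbb F_r$, which is even, and
define for $S\subseteq V$
\begin{equation}
\chi(S):=\sum_{\{v,w\}\subseteq S,\ v\ne w}\chi(v-w).
\end{equation}
Exactly half of the two-element sets have $\chi(S)=1$, and the others have
$\chi(S)=-1$. Let
\begin{equation}
L:=8\lceil\sqrt r\,\rceil,\qquad M:=rL/8.
\end{equation}
The symmetric matrix $(\chi(v-w))_{v,w}$ has square $rI-J$, where $J$ is the
all-one matrix, so its norm is $\sqrt r$. Hence
$|\chi(S)|\le\frac12\sqrt r\,|S|$, which is at most $L(|S|-2)$ when $|S|\ge3$.
Comparing with \eqref{psi}, also for $|S|\le2$, we see that
\begin{equation}\label{chipsi}
|\chi(S)|\le\psi(S),\qquad S\subseteq V.
\end{equation}

Let $\cB$ be the union of disjoint sets $\cB_1,\dots,\cB_M$, each of size
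$r^2$. Fix a code and measures $\lambda_\bS$ as in Theorem~\ref{Tcode}, with
\begin{equation}\label{eta}
\eta:=3^{-r}r^{-2}.
\end{equation}
If $\bS$ is not admissible, we let $\lambda_\bS$ be the uniform measure. For
$x\in\Sigma^V$ and $y\in[-1,1]^\cB$, define
\begin{equation}\label{G}
G(x,y):=\frac1{24M}\sum_{b\in\cB}y_b\sum_{u\in U_b}\chi(R_u(x)).
\end{equation}
Since $3rL=24M$, \eqref{chipsi} and Theorem~\ref{Tcode}(i) show that
$|G|\le1$.

We pass to Boolean variables by the Hadamard code, as in \cite{BV}. Identify
$\Sigma$ with a space $\mathbb F_2^k$, and let
$H(s):=((-1)^{s\cdot s'})_{s'\in\Sigma}$. Let $n:=r|\Sigma|+|\cB|$ and
\begin{equation}
\iota(x,y):=\bigl((H(x_v))_{v\in V},\,y\bigr)\in[-1,1]^n.
\end{equation}
For any $z_v\in\{\pm1\}^\Sigma$, the numbers
$\pi_v(s):=|\Sigma|^{-2}\langle z_v,H(s)\rangle^2$ form a probability
distribution on $\Sigma$, by Parseval's identity. Define, for $(z,y)\in\cube$,
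\begin{equation}\label{g}
g(z,y):=\frac1{24M}\sum_{b\in\cB}y_b\sum_{u\in U_b}\sum_{\{v,w\}}
\chi(v-w)\,\pi_v(A_{u,v})\,\pi_w(A_{u,w}).
\end{equation}
This has degree at most 5. It is the mean of $G(x,y)$ when the $x_v$ are
independent with distributions $\pi_v$. Hence $|g|\le1$, and
$g(\iota(x,y))=G(x,y)$ for $y\in\{\pm1\}^\cB$.

\subsection{Opposite masses cancel}\label{SScancel}
A \emph{table} is a sequence $\bt=(t_i^+,t_i^-)_{i=1}^M$ of points in
$[-1,1]^2$. For each table, we let $\nu_\bt$ be the distribution of the
following random pair $(x,y)$.
\begin{enumerate}
\item[(a)] For each $i\in[M]$, choose a two-element set $e_i\subseteq V$ and a
label $b_i\in\cB_i$, all uniformly and independently.
\item[(b)] Let $S_{b_i}:=e_i$, and $S_b:=\emptyset$ for all other labels.
Choose $x$ with the distribution $\lambda_\bS$.
\item[(c)] Let $y_{b_i}:=t_i^+$ if $\chi(e_i)=1$ and $y_{b_i}:=t_i^-$ if
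$\chi(e_i)=-1$. Let $y_b:=1$ for all other labels.
\end{enumerate}
A given $v\in V$ lies in $e_i$ with probability $2/r$. Thus
\begin{equation}\label{bad}
\PP(\text{some $v$ lies in $e_i$ for more than $L$ indices $i$})
\le r\binom ML\Bigl(\frac2r\Bigr)^L\le r\Bigl(\frac\ee4\Bigr)^L
\le\frac C{r^2}.
\end{equation}

\begin{lemma}\label{Lcancel}
Let $\bt$ be a table, and let $\bt'$ be obtained from it by replacing every
pair with $t_i^+=t_i^-$ by $(1,1)$. If $P:\Sigma^V\times[-1,1]^\cB\to[-1,1]$
has degree at most $N$, where $N\ge1$, then
\begin{equation}\label{cancel}
\Bigl|\int P\dd\nu_\bt-\int P\dd\nu_{\bt'}\Bigr|\le\frac{CN^4}{\sqrt r}.
\end{equation}
\end{lemma}

\begin{proof}
We make the replacements one at a time. Since $M\le2r^{3/2}$, it suffices to
show that if the $i$th pair of a table is $(t,t)$, then the integral of $P$ is
within $CN^4/r^2$ of a number that does not depend on $t$.

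Condition on $e_j$ and $b_j$ for all $j\ne i$. By \eqref{bad}, we may assume
that no point of $V$ lies in more than $L$ of these sets $e_j$. Let $\bS_0$ be
the pattern that they form. For $b\in\cB_i$ and an arbitrary set
$S\subseteq V$, let $\bS(b,S)$ be $\bS_0$ with the set $S$ added at the label
$b$; this pattern is admissible. For $J\subseteq\cB_i$, let $y^J$ be the
vector that equals $t$ on $J$, equals 1 on $\cB_i\setminus J$, and is given by
(c) outside $\cB_i$. Define
\begin{equation}
\Gamma_b(S):=\int P\bigl(x,y^{\{b\}}\bigr)\dd\lambda_{\bS(b,S)}(x).
\end{equation}
Since $t_i^+=t_i^-$, the vector $y$ in (c) is $y^{\{b_i\}}$, whatever $e_i$
is. Hence the conditional expectation of $P$ is $\E\Gamma_{b_i}(e_i)$.

We first remove $e_i$. Fix $b\in\cB_i$, and use the Hoeffding decomposition
\begin{equation}
P\bigl(\cdot,y^{\{b\}}\bigr)=\sum_{T\subseteq V}P_T,\qquad
P_T:=\prod_{v\in T}(1-\E_v)\prod_{v\notin T}\E_v\,
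P\bigl(\cdot,y^{\{b\}}\bigr).
\end{equation}
Here $P_T$ depends only on the coordinates in $T$, $\norm{P_T}\le2^{|T|}$, and
$P_T=0$ when $|T|>N$. Let
\begin{equation}\label{Gamma*}
\Gamma_b^*(S):=\sum_{|T|\le N}\int P_T\dd\lambda_{\bS(b,S)|T}.
\end{equation}
By Theorem~\ref{Tcode}(ii) and \eqref{eta},
$\norm{\Gamma_b-\Gamma_b^*}\le3^r\eta=r^{-2}$, and thus
$\norm{\Gamma_b^*}\le2$. The term for $T$ in \eqref{Gamma*} depends on $S$
only through $S\cap T$, so $\Gamma_b^*$ has degree at most $N$. Moreover,
$\bS(b,\{v\})|T=\bS_0|T$, and thus $\Gamma_b^*(\{v\})=\Gamma_b^*(\emptyset)$
for every $v$. Consequently, \eqref{mix2} yields
\begin{equation}\label{noedge}
\bigl|\E\Gamma_b(e_i)-\Gamma_b(\emptyset)\bigr|
\le\frac{4N^4}{\binom r2}+\frac2{r^2}.
\end{equation}

Next we remove $b_i$. The function
$\Delta(J):=\int P(x,y^J)\dd\lambda_{\bS_0}(x)$ on the subsets of $\cB_i$ has
degree at most $N$ and norm at most 1. Furthermore,
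$\Gamma_b(\emptyset)=\Delta(\{b\})$. Hence, by \eqref{mix1},
\begin{equation}\label{nolabel}
\bigl|\E\Gamma_{b_i}(\emptyset)-\Delta(\emptyset)\bigr|\le\frac{2N^2}{r^2}.
\end{equation}
Since $\Delta(\emptyset)$ does not depend on $t$, the lemma follows from
\eqref{noedge} and \eqref{nolabel}.
\end{proof}

\begin{remark}
Large sets $S$ do not occur in (b), but they are essential in the proof, where
they support the signed mixture behind \eqref{mix2}. A word displaying the set
$V$ contains about $r^2$ pairs, while the sum of the signs of the pairs in any
word is $O(r^{3/2})$. This is why a bounded polynomial of low degree can count
the $M$ planted pairs with their signs, but not without them.
\end{remark}

\subsection{A small shift}
Define
\begin{equation}
\omega_k:=\frac2{m+1}\sin^2\frac{k\pi}{m+1},\quad k\in[m],
\qquad
\tau_\ell:=2\sum_{k=1}^\ell\omega_k-1,\quad 0\le\ell\le m.
\end{equation}
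The vector $(\sqrt{\omega_k})_1^m$ is the well-known unit eigenvector of the
path on $m$ vertices with eigenvalue $2\cos\frac\pi{m+1}$. Thus
$-1=\tau_0<\tau_1<\dots<\tau_m=1$, and
\begin{equation}\label{aff}
\sum_{k=1}^{m-1}\sqrt{\omega_k\omega_{k+1}}=\cos\frac\pi{m+1}.
\end{equation}
The next lemma is the only step of the proof that distinguishes diagonals of
bounded forms from general bounded polynomials.

\begin{lemma}\label{Lshift}
Let $a,a'\in[-1,1]^n$. Suppose that for each $j\in[n]$, either $a_j=a'_j$, or
$\{a_j,a'_j\}=\{\tau_{\ell(j)-1},\tau_{\ell(j)}\}$ for some $\ell(j)\in[m]$.
Then, for every $N$-block form $F$,
\begin{equation}\label{shift}
|\hat F(a)-\hat F(a')|\le\frac{2\pi\sqrt{2N}}{m+1}\norm F
\le\frac{9\sqrt N}m\norm F.
\end{equation}
\end{lemma}

\begin{proof}
For integers $k$ and $k'$, define $Y(k,k')\in[-1,1]^n$ by
\begin{equation}
Y(k,k')_j:=
\begin{cases}
a_j,&a_j=a'_j,\\
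2\cdot\ind{k\le\ell(j)}-1,&a_j>a'_j,\\
2\cdot\ind{k'\le\ell(j)}-1,&a_j<a'_j.
\end{cases}
\end{equation}
If $\xi$ and $\xi'$ are independent with the distribution $(\omega_k)$, then
$a=\E Y(\xi,\xi'+1)$ and $a'=\E Y(\xi+1,\xi')$. Use independent copies of
$(\xi,\xi')$ in the $N$ blocks. Since $F$ is affine in each block, $\hat F(a)$
and $\hat F(a')$ are then the integrals of the same function
\[
F\bigl(Y(k_1,k'_1),\dots,Y(k_N,k'_N)\bigr)
\]
with respect to two product measures $\alpha$ and $\alpha'$ on
$\mathbb Z^{2N}$. This function is bounded by $\norm F$. By \eqref{aff}, the
Hellinger affinity of the two measures is
$\rho:=\sum\sqrt{\alpha\alpha'}=\cos^{2N}\frac\pi{m+1}$. The Cauchy--Schwarz
inequality gives, as usual,
\begin{equation}
\norm{\alpha-\alpha'}\le2\sqrt{1-\rho^2}\le2\sqrt{2N}\sin\frac\pi{m+1},
\end{equation}
and \eqref{shift} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlower}]
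We use $g$ from \eqref{g}, and let $r\to\infty$ with $m$ fixed. Let
$\ell_1,\dots,\ell_M$ be independent and uniform on $[m]$. Let $\nu^+$ and
$\nu^-$ be the averages of $\nu_\bt$ over the random tables given by
\begin{equation}\label{tables}
(t_i^+,t_i^-)=(\tau_{\ell_i},\tau_{\ell_i-1})
\qquad\text{and}\qquad
(t_i^+,t_i^-)=(\tau_{\ell_i-1},\tau_{\ell_i}),
\end{equation}
respectively.

Only one of $t_i^+$ and $t_i^-$ is used in (c). Hence, for a random table with
independent pairs, the average of $\nu_\bt$ depends only on the marginal
distributions of the entries $t_i^+$ and $t_i^-$. Since $\tau_0=-1$ and
$\tau_m=1$, it follows that $\nu^\pm$ is also obtained from the table
\begin{equation}\label{tables2}
(t_i^+,t_i^-)=
\begin{cases}
(\tau_{\ell_i},\tau_{\ell_i}),&\ell_i<m,\\
(\pm1,\mp1),&\ell_i=m.
\end{cases}
\end{equation}
Let $\nu_0^\pm$ be the measure obtained if $(\tau_{\ell_i},\tau_{\ell_i})$ is
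replaced by $(1,1)$ in \eqref{tables2}. Under $\nu_0^\pm$, we have
$y\in\{\pm1\}^\cB$.

By \eqref{bad} and Theorem~\ref{Tcode}(iii), the word $x$ in (b) displays
$\bS$ with probability $1-o(1)$. In that case, \eqref{G} becomes
\begin{equation}
G(x,y)=\frac1{24M}\sum_{i=1}^M\chi(e_i)\,y_{b_i}.
\end{equation}
In the experiment defining $\nu_0^\pm$, the terms $\chi(e_i)y_{b_i}$ are
independent signs with mean $\E(t_i^+-t_i^-)/2=\pm1/m$. Since $M\to\infty$,
Chebyshev's inequality shows that the event $\{\pm G\ge1/(48m)\}$ has
$\nu_0^\pm$-probability $1-o(1)$. Condition $\nu_0^\pm$ on this event, and let
$\mu^\pm$ be the image of the result under $\iota$. Then $\mu^\pm$ is a
probability measure on $\cube$, and (i) holds.

For (ii), we may assume $\norm F=1$ and $N<m^2$, since \eqref{lower} is
trivial for larger $N$. The function $P:=\hat F\circ\iota$ on
$\Sigma^V\times[-1,1]^\cB$ has degree at most $N$, and $|P|\le1$. Apply
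Lemma~\ref{Lcancel} to each outcome of the table \eqref{tables2}. Together
with the definition of $\mu^\pm$, this yields
\begin{equation}\label{close}
\Bigl|\int\hat F\dd\mu^\pm-\int P\dd\nu^\pm\Bigr|
\le\frac{Cm^8}{\sqrt r}+o(1),
\end{equation}
uniformly in $F$ and $N<m^2$. Fix $r$ so large that this is at most $1/(2m)$.

Finally, couple $\nu^+$ and $\nu^-$ by using the tables \eqref{tables} with
the same $\ell_i$, $e_i$, $b_i$ and $x$. The two resulting points $\iota(x,y)$
always satisfy the assumption of Lemma~\ref{Lshift}. Hence
\begin{equation}\label{final}
\Bigl|\int P\dd\nu^+-\int P\dd\nu^-\Bigr|\le\frac{9\sqrt N}m,
\end{equation}
and \eqref{lower} follows from \eqref{close} and \eqref{final}.
\end{proof}

\section{Approximate degrees}\label{Sdeg}

\begin{theorem}\label{Tmain}
Let $0<\eps<\frac12$.
\begin{enumerate}
\item[(i)] There is a constant $C_\eps$ such that for every non-constant
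partial or total Boolean function $f$,
\begin{equation}\label{main1}
\bdeg_\eps(f)\le C_\eps\,\adeg_\eps(f)^2.
\end{equation}
\item[(ii)] For every $m\ge1$, there is a partial Boolean function $f_m$, not
depending on $\eps$, such that
\begin{equation}\label{main2}
\adeg_\eps(f_m)\le\frac{Cm}\eps,\qquad
\bdeg_\eps(f_m)\ge\frac{(1-2\eps)^2}{100}\,m^2.
\end{equation}
\end{enumerate}
In particular, \eqref{main1} is sharp for partial functions, apart from the
value of $C_\eps$.
\end{theorem}

\begin{proof}
(i): Let $p$ be as in Definition~\ref{Ddeg}(i), with degree
$d:=\adeg_\eps(f)$. By the Weierstrass theorem, there is a polynomial
$\gamma:[0,1]\to[0,1]$, of some degree $k=k(\eps)$, with $\gamma\le\eps/2$ on
$[0,\eps]$ and $\gamma\ge1-\eps/2$ on $[1-\eps,1]$. Let
$N:=\lceil2200k^2d^2/\eps\rceil$. By Theorem~\ref{Tupper}, there is an
$N$-block form $F$ with $\hat F=\gamma\circ p$ on $\cube$ and
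$\norm F\le\ee^{\eps/2}$. Then $(1-\eps/2)F$ has norm at most 1, and its
diagonal is within $\eps$ of $f$.

(ii): Take $g$ and $\mu^\pm$ from Theorem~\ref{Tlower}, and let
$\delta:=1/(48m)$. Define $f_m:=1$ where $g\ge\delta$ and $f_m:=0$ where
$g\le-\delta$.

Consider the continuous function on $[-1,1]$ that equals $\eps/2$ on
$[-1,-\delta]$, equals $1-\eps/2$ on $[\delta,1]$, and is linear in between.
Its Lipschitz constant is at most $24m$. By Jackson's theorem
\cite[Chapter 7]{DL}, a function on $[-1,1]$ with Lipschitz constant $A$ is
within $CA/k$ of a polynomial of degree at most $k$. Hence our function is
within $\eps/2$ of a polynomial $\gamma$ of degree at most $Cm/\eps$. Then
$\gamma\circ g$ has values in $[0,1]$ and is within $\eps$ of $f_m$. Since $g$
has degree at most 5, this proves the first inequality in \eqref{main2}.

If $F$ is an $N$-block form as in Definition~\ref{Ddeg}(ii), then
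$\hat F\ge1-\eps$ on the support of $\mu^+$ and $\hat F\le\eps$ on the support
of $\mu^-$. Thus \eqref{lower} gives $1-2\eps\le10\sqrt N/m$, which is the
second inequality.
\end{proof}

We also find how many blocks are needed to make the constant in
Definition~\ref{Dbeta} bounded.

\begin{corollary}\label{Cbeta}
If $1\le d\le N$, then $\beta(d,N)\ge cd/\sqrt N$. Furthermore, if
$d\to\infty$ and $N=N(d)\ge d$, then $\beta(d,N)$ stays bounded if and only if
$d^2/N$ does.
\end{corollary}

\begin{proof}
By Theorem~\ref{Tmain}(ii) with $\eps=\frac13$, there is a constant $C_0$ such
that for every $m$, some $p$ of degree at most $C_0m$ has $\norm p\le1$ and
$\int p\dd\mu^+-\int p\dd\mu^-\ge\frac13$. If $d\ge C_0$, take
$m:=\lfloor d/C_0\rfloor$; then \eqref{lower} yields
$\beta(d,N)\ge m/(30\sqrt N)$. If $d<C_0$, use $\beta(d,N)\ge1$. The last
statement follows from this bound and Theorem~\ref{Tupper}.
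\end{proof}

The number of variables of $f_m$ is enormous compared with $m$, and we have
not tried to reduce it. The proof also relies on the promise $|g|\ge\delta$.

\begin{problem}\label{Ptotal}
Is $\bdeg(f)=O(\adeg(f))$ for total Boolean functions $f$?
\end{problem}

\begin{problem}
What is the order of $\log\beta(d,N)$ when $d\ll N\ll d^2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AA}
Scott Aaronson \& Andris Ambainis:
Forrelation: a problem that optimally separates quantum from classical
computing.
\emph{SIAM J. Comput.} \textbf{47} (2018), no. 3, 982--1038.
\texttt{arXiv:1411.5729}

\bibitem{AAIKS}
Scott Aaronson, Andris Ambainis, J\=anis Iraids, Martins Kokainis \& Juris
Smotrovs:
Polynomials, quantum query complexity, and Grothendieck's inequality.
\emph{31st Conference on Computational Complexity}, 2016.
\texttt{arXiv:1511.08682} (The numbering refers to the arXiv version.)

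\bibitem{ABKRT}
Scott Aaronson, Shalev Ben-David, Robin Kothari, Shravas Rao \& Avishay Tal:
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity
theorem.
\emph{53rd ACM Symposium on Theory of Computing}, 2021, 1330--1342.

\bibitem{AB}
Andris Ambainis \& Aleksandrs Belovs:
An exponential separation between quantum query complexity and the polynomial
degree.
\emph{38th Computational Complexity Conference}, 2023.
\texttt{arXiv:2301.09218}

\bibitem{BBCMW}
Robert Beals, Harry Buhrman, Richard Cleve, Michele Mosca \& Ronald de Wolf:
Quantum lower bounds by polynomials.
\emph{J. ACM} \textbf{48} (2001), no. 4, 778--797.

\bibitem{BV}
Ethan Bernstein \& Umesh Vazirani:
Quantum complexity theory.
\emph{SIAM J. Comput.} \textbf{26} (1997), no. 5, 1411--1473.

\bibitem{DL}
Ronald A. DeVore \& George G. Lorentz:
\emph{Constructive Approximation}.
Springer-Verlag, Berlin, 1993.

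\bibitem{HNW}
Yanjun Han \& Jonathan Niles-Weed:
Approximate independence of permutation mixtures.
Preprint, arXiv, 2024.

\bibitem{Janson}
Svante Janson:
Tensor norms on ordered normed spaces, polarization constants, and
exchangeable distributions.
Preprint, arXiv, November 2018.

\bibitem{NS}
Noam Nisan \& Mario Szegedy:
On the degree of Boolean functions as real polynomials.
\emph{Comput. Complexity} \textbf{4} (1994), no. 4, 301--313.

\bibitem{OZ}
Ryan O'Donnell \& Yu Zhao:
Polynomial bounds for decoupling, with applications.
\emph{31st Conference on Computational Complexity}, 2016.

\bibitem{Rivlin}
Theodore J. Rivlin:
\emph{The Chebyshev Polynomials}.
Wiley, New York, 1974.

\bibitem{Roos}
Bero Roos:
On Bobkov's approximate de Finetti representation via approximation of
permanents of complex rectangular matrices.
\emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), no. 4, 1785--1796.

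\bibitem{Spencer}
Joel Spencer:
Counting extensions.
\emph{J. Combin. Theory Ser. A} \textbf{55} (1990), no. 2, 247--255.

\end{thebibliography}
\end{document}
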